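\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[A continuum of eigenvalues]{Nonselfadjoint Schr\"odinger
operators with a continuum of eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{abstract}
We construct a Schr\"odinger operator with a decaying complex potential
for which every positive number is an eigenvalue, and show that the
possible sets of positive eigenvalues are exactly the $F_\sigma$ sets.
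In a second example the potential is $O(x^{-\gamma})$ for all
$\gamma<1$, and almost every positive number is an eigenvalue. The decay
exponents in the two examples cannot be improved. The absolutely
continuous subspaces of these operators, weak or strong, are nontrivial
and lie inside the singular ones.
\end{abstract}

\maketitle

{\bf Introduction}. The absolutely continuous (a.~c.) subspace of an
operator is meant to separate scattering states from bound states. In
the absence of a spectral measure it is defined through the resolvent.
We follow the terminology of Romanov \cite{R}. The strong definition
below is due to Naboko \cite{N}, and the weak one to Tikhonov \cite{T}.

\begin{definition}\label{subspaces}
Let $L=A+iV$, with $A=A^*$ and $V=V^*$ bounded, be a completely
nonselfadjoint operator whose spectrum is discrete off the real line.
Let $f$ be a vector such that $(L-z)^{-1}f$ is analytic in
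$\C\setminus\R$. It is called weak smooth if
$\langle (L-z)^{-1}f,g\rangle$ is of the Hardy class $H^2$ in both
halfplanes for every $g$, and strong smooth if $|V|^{1/2}(L-z)^{-1}f$ is
of the vector Hardy class $\mathbf H^2$ in both halfplanes. The closures
of these two sets of vectors are the weak and strong a.~c.\ subspaces,
$H^w_{ac}(L)$ and $H_{ac}(L)$.

The singular subspace $H_s(L)$ is the closure of the set of all vectors
$f$ such that, for every $g$, the function
$\langle (L-z)^{-1}f,g\rangle$ has equal nontangential limits from the
two halfplanes a.~e.\ on $\R$.
\end{definition}

For trace class perturbations the two a.~c.\ subspaces agree, and their
orthogonal complement is $H_s(L^*)$. It is shown in \cite{R}, by examples
built from shift operators, that both facts fail immediately beyond the
trace class. Here we ask whether a.~c.\ states and bound states can be
separated at all, beyond the trace class, for the Schr\"odinger operator
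\[ L=-\frac{d^2}{dx^2}+q(x) \quad\text{in } L^2(0,\infty), \]
with the Dirichlet condition at $0$ and a bounded complex potential $q$
tending to zero.

If $q$ is real, the eigenvalues form a countable set. Naboko \cite{N86}
and Simon \cite{S} showed that this set can be dense in $(0,\infty)$,
and indeed can contain any given positive sequence, when $q$ decays
slightly slower than $1/x$. If $q$ is complex, nonreal eigenvalues can
accumulate to a positive point (Pavlov \cite{P}), or to all of them
(B\"ogli \cite{B}). We know of no earlier example with uncountably many
eigenvalues. For a first order operator $i\,d/dx+iq$ on the line, like
the one in \cite{R}, an example is trivial, since all waves travel in the
same direction. For $L$ there are two obstacles. The Wronskian is
constant, so damping one solution amplifies another. Also, the positive
eigenvalues are formally zeros of the boundary value of an analytic
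function, the Jost function, which suggests that they form a set of
measure zero.

Our first result, theorem \ref{all}, gives
\begin{itemize}
\item A complete description of the sets of positive eigenvalues for
decaying complex potentials. Every $F_\sigma$ set occurs, the whole
half-line included.
\end{itemize}
An interval of eigenvalues is possible with $q=O(x^{-1/2})$, and theorem
\ref{sharp} shows that it is impossible with $q=o(x^{-1/2})$. Our second
result, theorem \ref{ae}, gives
\begin{itemize}
\item A potential which is $O(x^{-\gamma})$ for all $\gamma<1$, and for
which almost every positive number is an eigenvalue.
\end{itemize}
This is impossible for $\gamma=1$. For real potentials with such decay
the a.~c.\ spectrum is $[0,\infty)$, see \cite{DK}. Our operators also
have smooth vectors spread over all positive energies, but (corollary
\ref{overlap})
\[ \{0\}\ne H_{ac}(L)=H_{ac}^w(L)\subset H_s(L). \]

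The potentials are built piece by piece. Each new piece contracts the
Cauchy data of the Dirichlet solution at many energies at once, although
the direction of these data oscillates rapidly with the energy. To
achieve this one must be able to reverse the free propagation. The way we
do it is Hahn's spin echo \cite{H}. Echoes produced by a pair of equal
adiabatic pulses are used in magnetic resonance \cite{CGNM}, and the
steering of a continuum of two-level systems by one control is studied in
\cite{LK,BCR}. We also borrow three devices from scattering by complex
potentials. Potentials with one-sided Fourier spectrum have triangular
transfer matrices \cite{G,HAL}. At a single energy, any transfer matrix
can be assembled from such triangular ones \cite{M}. The potentials
$iw'-w^2$ with real $w$ lead to a unitary first order system \cite{W}.

Theorem \ref{all} occupies \S 1. Theorem \ref{ae} and the corollary are
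in \S 2, and theorem \ref{sharp} is in \S 3. The Appendix contains two
estimates of a standard kind for analytic functions.

\medskip
NOTATION:

The spectral parameter is $k^2$. By $u(x,k)$ we denote the solution of
$-u''+qu=k^2u$ with $u(0)=0$, $u'(0)=1$.

$I=[a,b]$ is a compact interval in $(0,\infty)$, and $I_p=[2^{-p},2^p]$.

$\one$ is the unit $2\times2$ matrix, and
\[ \sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
Z_x=e^{ikx\sigma},\quad
S^+(g)=\begin{pmatrix}1&g\\0&1\end{pmatrix},\quad
S^-(g)=\begin{pmatrix}1&0\\g&1\end{pmatrix}. \]

A function of type $l$ is an entire function of exponential type at most
$l$ which is bounded on $\R$.

$L_0$ is the operator with $q=0$, and $\mathbf S^p$ are the Schatten
classes.

\bigskip

\S 1. Let $h$ be any positive function on $(0,\infty)$ such that
$h(x)\to\infty$ as $x\to\infty$.

\begin{theorem}\label{all}
For a set $S\subset(0,\infty)$ the following are equivalent:
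\begin{itemize}
\item[\textit{i})] $S$ is an $F_\sigma$ set;
\item[\textit{ii})] $S$ is the set of positive eigenvalues of $L$ for
some bounded $q$;
\item[\textit{iii})] $S$ is the set of positive eigenvalues of $L$ for
some $q\in C^\infty[0,\infty)$ tending to zero and satisfying
$|q(x)|\le h(x)x^{-1/2}$.
\end{itemize}
Moreover, for any compact interval in $(0,\infty)$ there is a smooth
$q=O(x^{-1/2})$ such that all points of the interval are eigenvalues.
\end{theorem}

The proof requires two lemmas and a proposition. To a solution of
$-y''+qy=k^2y$ we assign the column
$\psi=\frac12\bigl(y+\frac{y'}{ik},\,y-\frac{y'}{ik}\bigr)^T$. It satisfies
\begin{equation}\label{system}
\psi'=\left[ik\sigma+\frac{q}{2ik}
\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\right]\psi .
\end{equation}
We write $\psi(x,k)$ for the column assigned to $u$. If $q$ is bounded
and $u\in L^2$, then $u',u''\in L^2$, so $\psi\in L^2$ and $\psi\to0$ at
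infinity.

\begin{definition}
A block of length $l$ is a function $q\in C_0^\infty(0,l)$. Its height is
$\max|q|$. Let $T(x,k)$ be the matrix solution of \eqref{system} with
$T(0,k)=\one$. The transfer matrix of the block is $T(k)=T(l,k)$, and its
growth at $k$ is $\max_x\|T(x,k)\|$. A block is an $\eps$-flip on a set
$\Sigma$ if, for each $k\in\Sigma$, the matrix $T(k)$ is within $\eps$ of
a matrix from $SU(2)$ with zero diagonal.
\end{definition}

Transfer matrices are multiplied when blocks are placed one after
another. The zero block of length $l$ has transfer matrix $Z_l$.

\begin{lemma}\label{shear}
For each $I$ there is an integer $c_I\ge1$ such that the following holds
for all large $l$. Given a function $g$ of type $l$ with $|g|\le l$ on
$\R$, and a choice of sign, there is a block of length $4l$, height at
most $c_Il^{-1}\log l$, and growth at most $l^{c_I}$ on $I$, such that
\[ \|T(k)-Z_{2l}\,S^\pm(g(k))\,Z_{2l}\|\le(1+|g(k)|)\,l^{-1/2},
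\qquad k\in I . \]
\end{lemma}

\begin{proof}
Consider $S^-$. We place a very small potential between two blocks which
amplify its effect. Put $\tau=10b\log l$. All estimates are uniform in
$k\in I$ and in $g$.

Fix $\rho\in C_0^\infty(0,1)$ with $\rho\ge0$, $\int\rho=1$, and let
$q_\pm(x)=\pm i\tau l^{-1}\rho(x/l)$. By the Gronwall inequality, the
transfer matrices of these blocks over all subintervals have norm at most
$e^{\tau/a}=l^{10b/a}$. We use the usual WKB diagonalization. Let
$\eta=l^{-1}\log l$, and write the matrix in \eqref{system} as
$ik\sigma+R$, $R=O(\eta)$. If the off-diagonal part $R_0$ of $R$ is
$O(\eta^j)$, substitute $\psi=(\one+K)\chi$, where $K$ is the off-diagonal
solution of $[ik\sigma,K]=-R_0$. Since each derivative in $x$ gains a
factor $l^{-1}$, the new off-diagonal part and the change in the diagonal
part are $O(\eta^{j+1})$. The matrix $K$ vanishes near the endpoints.
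After sufficiently many such substitutions we obtain, for any fixed
$\nu$,
\begin{equation}\label{ampl}
T_\pm=Z_l\,e^{\pm\tau\sigma/2k}D_\pm+O(l^{-\nu}),
\end{equation}
where $D_\pm=\one+O(l^{-1}\log^2l)$ are diagonal matrices.

Next, fix $\zeta\in C_0^\infty(a/2,2b)$ equal to $1$ on $I$, and put
\[ \mu(\kappa)=-2i\kappa\zeta(\kappa)e^{-\tau/\kappa},\qquad r=\mu g,\qquad
v(x)=\frac1\pi\int r(\kappa)e^{-2i\kappa x}d\kappa . \]
Since $e^{-\tau/\kappa}\le l^{-5}$ on the support of $\zeta$, both $r$
and $v$ are $O(l^{-4})$. Each derivative of $\mu$ is bounded uniformly in
$l$. Hence, for any $j$, the function $\mu$ is within $C_j|x|^{-j}$ in
$L^1$ of an integrable function $\mu_1$ of type $|x|/2$. If $|x|\ge3l/4$,
the type of $\mu_1g$ is less than $2|x|$, so $\mu_1$ contributes nothing
to $v(x)$. Thus $|v(x)|\le C_j|x|^{-j}$ for all $j$ when $|x|\ge3l/4$. In
particular, $\|v\|_{L^1}=O(l^{-3})$.

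For $q=v$ the substitution $\psi=Z_x\chi$ turns \eqref{system} into
\[ \chi'=\frac{v}{2ik}
\begin{pmatrix}1&e^{-2ikx}\\-e^{2ikx}&-1\end{pmatrix}\chi . \]
The transfer matrix of this system over $\R$ is $M=\one+O(l^{-3})$. We
expand the entry $M_{21}$ by successive approximations. The first term is
$-r(k)/2ik=e^{-\tau/k}g(k)$. The $n$-th term is a sum of the integrals
\[ \pm(2ik)^{-n}\int_{x_1<\dots<x_n}\prod_{j=1}^n
v(x_j)e^{2ik(s_j-s_{j-1})x_j}\,dx \]
over all $s_j\in\{0,1\}$ with $s_0=0$, $s_n=1$. Insert the factor
$e^{-\delta(x_n-x_1)}$, pass to Fourier transforms, and let
$\delta\downarrow0$. The integral becomes a constant multiple of
\[ \int_{\kappa_1+\dots+\kappa_n=k}
\frac{r(\kappa_1)\cdots r(\kappa_n)}
{\prod_{j<n}(ks_j-\kappa_1-\dots-\kappa_j)}\,
d\kappa_1\dots d\kappa_{n-1}. \]
On the support of the numerator $a/2\le\kappa_j\le k$, and every factor
in the denominator has modulus at least $a/2$. So the terms with $n>2b/a$
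vanish. For the remaining $n\ge2$ we use $r(\kappa_1)=O(le^{-\tau/k})$ and
$r(\kappa_2)=O(l^{-4})$. This gives $M_{21}=e^{-\tau/k}(g+O(l^{-3}))$,
and therefore
\begin{equation}\label{conj}
e^{-\tau\sigma/2k}Me^{\tau\sigma/2k}=S^-(g)+O(l^{-3}).
\end{equation}

Multiply $v$ by a smooth cutoff supported in $(-l,l)$ and equal to $1$
for $|x|\le 3l/4$. This changes $M$ by less than any power of $l^{-1}$,
so \eqref{conj} survives. After a translation we have a block of length
$2l$ with transfer matrix $Z_lMZ_l$. Put $q_+$ before it and $q_-$ after
it. The assertion follows from \eqref{conj} and \eqref{ampl} with $\nu$
large enough. For $S^+$ one interchanges $q_+$ and $q_-$ and replaces
$v(x)$ by $-v(-x)$.
\end{proof}

The next lemma relies on the Landau--Zener formula \cite{Z}: {\it for
$c,\gamma>0$, the moduli of the diagonal entries of the transfer matrix
of
\begin{equation}\label{LZ}
\frac{d\chi}{dt}=i\gamma
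\begin{pmatrix}0&e^{ict^2}\\e^{-ict^2}&0\end{pmatrix}\chi
\end{equation}
over $[-R,R]$ tend to $e^{-\pi\gamma^2/2c}$ as $R\to\infty$.}

\begin{lemma}\label{flip}
For any $I$ and $\eps>0$, and all large $l$, there is an $\eps$-flip on
$I$ of length $l$, height at most $C(I,\eps)\,l^{-1/2}$, and growth at
most $2$ on $I$.
\end{lemma}

\begin{proof}
Fix a real $\rho\in C_0^\infty(0,1)$ equal to $1$ in a neighbourhood of
$[a/2b,1/2]$. With a constant $\gamma\ge1$ to be chosen, let
\[ w(x)=2\gamma l^{-1/2}\rho(x/l)\cos(2bx^2/l),\qquad q=iw'-w^2 . \]
The equation takes the form $(d/dx+iw)(d/dx-iw)y=-k^2y$. Replace $y'$ by
$y'-iwy$ in the definition of $\psi$. This multiplies $\psi$ by a matrix
$\one+O(\gamma l^{-1/2})$, which equals $\one$ at the endpoints. Writing
the new column as $Z_x\chi$, we get
\[ \chi'=i\begin{pmatrix}0&\omega\\ \bar\omega&0\end{pmatrix}\chi,
\qquad \omega=we^{-2ikx}. \]
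Hence $T(k)\in SU(2)$, and the bounds on the height and growth hold. It
remains to show that $|\chi_1(l)|$ is small if $\chi(0)=(1,0)^T$.

Let $x_k=kl/2b$, the stationary point of the phase $2bx^2/l-2kx$. Put
$K(x)=\int_0^x\omega$ for $x<x_k$, and $K(x)=-\int_x^l\omega$ for $x>x_k$.
Integration by parts gives $|K(x)|\le C\gamma\sqrt l/|x-x_k|$. The
functions $\alpha=|\chi_1|^2-|\chi_2|^2$ and $\beta=2\chi_1\bar\chi_2$ are
bounded by $1$ and satisfy $\alpha'=2\im(\bar\omega\beta)$,
$\beta'=-2i\omega\alpha$. Therefore
\[ \bigl(\alpha-2\im(\bar K\beta)-2\alpha|K|^2\bigr)'=-2|K|^2\alpha' . \]
It follows that, for $R\ge1$, the increment of $\alpha$ over each of the
two intervals where $|x-x_k|\ge R\sqrt l$ is $O(\gamma^3/R)$.

On the middle interval put $x=x_k+t\sqrt l$. For large $l$, the
coefficient $\sqrt l\,\omega$ is the sum of
$\gamma e^{i\theta}e^{2ibt^2}$, with a real constant $\theta$, and a
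bounded function whose primitive in $t$ is $O(\gamma l^{-1/2})$.
Integrating by parts in the Duhamel formula, we see that the second
summand changes the transfer matrix over $|t|\le R$ by $o(1)$ as
$l\to\infty$. Without it, the system is \eqref{LZ} with $c=2b$, up to
conjugation by a constant diagonal unitary matrix. Letting $l\to\infty$
and then $R\to\infty$, we find that
$|\chi_1(l)|\to e^{-\pi\gamma^2/4b}$ uniformly on $I$. Now choose
$\gamma$ large.
\end{proof}

\begin{proposition}\label{realize}
Let $s\ge1$ be an integer and $n=4s+5$. Let $\Lambda\ge\Lambda_0(I,s)$ and
$N\ge\Lambda^{2n}$. Suppose we are given
\begin{itemize}
\item a smooth function $X$ on $\R$ with values in traceless $2\times 2$
matrices, such that $\|X^{(i)}\|\le(\Lambda N)^i$ for $0\le i\le n$;
\item a $\Lambda^{-n}$-flip on a set $\Sigma\subset I$, of length at most
$N$, height $\eta$, and growth at most $N^{c_I+1}$ on $\Sigma$.
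\end{itemize}
Then there is a block of length between $N$ and $\Lambda^3N/2$, height at
most $\max(\eta,N^{-1}\log N)$, and growth at most $N^{2c_I+1}$ on
$\Sigma$, such that
\[ T=(\one+E)\,e^{(s\log\Lambda)X},\qquad
\|E\|\le\Lambda^{-2s-4}\ \text{ on }\Sigma . \]
\end{proposition}

\begin{proof}
Put $t=s\log\Lambda$, $m=\lceil5t\rceil$, $G=e^{tX/m}$, $l=\Lambda^2N$.
The constants below depend only on $I$ and $s$. Since
$\|G-\one\|\le1/4$, the matrix $M=S^+(1)G$ has $|M_{12}|\ge1/2$. Its
determinant is $1$, so
\[ G=S^+(-1)\,S^-\Bigl(\frac{M_{22}-1}{M_{12}}\Bigr)\,S^+(M_{12})\,
S^-\Bigl(\frac{M_{11}-1}{M_{12}}\Bigr). \]
The argument $g$ of each factor satisfies $|g|\le C$ and
$|g^{(n)}|\le C(\Lambda N)^n$. By Jackson's theorem it is uniformly within
$C\Lambda^{-n}$ of a function of type $l$. As $l^{-1/2}\le\Lambda^{-n}$,
lemma \ref{shear} gives a block with transfer matrix
$Z_{2l}S^\pm(g)Z_{2l}+O(\Lambda^{-n})$ on $I$.

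The factors $Z_{2l}$ are removed by an echo. If $F\in SU(2)$ has zero
diagonal, then $FZ_{2l}F=-Z_{-2l}$. So two copies of the flip, separated
by the zero block of length $2l$, have transfer matrix
$-Z_{-2l}+O(\Lambda^{-n})$ on $\Sigma$. Place this combination on both
sides of each of the four blocks, and join the results. We obtain a block
of length at most $48l$ with transfer matrix $G+O(\Lambda^{-n})$ on
$\Sigma$.

Repeat this block $m$ times. Since $\|G^{\pm1}\|^m\le\Lambda^s$, we have
$T=G^m+O(m\Lambda^{s-n})$ and $E=O(m\Lambda^{2s-n})$. At the junctions of
the constituent blocks $\|T(x,k)\|\le C\Lambda^s\le N$. Inside a
constituent block there is an additional factor of at most $N^{2c_I}$,
because $l\le N^2$. The total length is at most $48ml$. All the assertions
follow if $\Lambda$ is large.
\end{proof}

The proposition will always be used in the following way. Suppose $q$ has
been defined on $[0,x_j]$, with $|q|\le1$, and a number $N_j\ge x_j$ has
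been chosen. Let $\psi_j(k)=\psi(x_j,k)$, and let $P_j(k)$ be the
orthogonal projection onto this vector. Take
$\varphi\in C_0^\infty(0,\infty)$ with $-1\le\varphi\le1$. A {\it step}
consists in appending the block given by the proposition for
\[ N=N_j,\qquad X=\varphi\,(\one-2P_j), \]
and setting $N_{j+1}=\Lambda^3N_j$. Then $x_{j+1}\le N_{j+1}\le N_j^2$, and
\begin{equation}\label{step}
\psi_{j+1}=\Lambda^{-s\varphi}(\one+E)\psi_j .
\end{equation}
The parameters may change from step to step. By the bound on the growth,
we have $\psi(x,k)=O(1/x)$, so that $k^2$ is an eigenvalue, provided that
at all sufficiently late steps
\begin{equation}\label{crit}
k\in\Sigma,\qquad |\psi_j(k)|\le C(k)\,N_j^{-2c_I-3}.
\end{equation}

\begin{proof}[Proof of theorem \ref{all}]
Clearly \textit{iii}) implies \textit{ii}). The sets
$\{k>0:\|u(\cdot,k)\|_{L^2}\le\nu\}$ are closed in $(0,\infty)$ by Fatou's
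lemma, so \textit{ii}) implies \textit{i}).

Assume \textit{i}), and write $\sqrt S=\{k>0:k^2\in S\}$ as an increasing
union of compact sets $K_\nu$. For each $\nu$ cover
$(0,\infty)\setminus K_\nu$ by countably many compact intervals $\Delta$
with open neighbourhoods $U\subset(0,\infty)\setminus K_\nu$, so that each
point lies in finitely many of these neighbourhoods. Arrange the pairs
obtained for all $\nu$ in one sequence $(\Delta_p,U_p)$, $p\ge2$,
inserting pairs of empty sets so that $\Delta_p\subset I_{p-1}$. Then a
point of $\sqrt S$ belongs to finitely many $U_p$, and any other positive
point belongs to infinitely many $\Delta_p$.

The steps are grouped in series, numbered by $p\ge2$. Choose increasing
integers $d_p\ge2c_{I_{p+3}}+3$. In the $p$-th series we take
$I=\Sigma=I_{p+3}$, $s=3d_{p+1}+4$, a large constant $\Lambda=\Lambda_p$,
and the flips of length $N_j$ from lemma \ref{flip}. We use two fixed
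functions $\varphi$, both supported in $I_p$. The first equals $-1$ on
$\Delta_p$ and $1$ on $I_{p-1}\setminus U_p$. The second equals $1$ on
$I_{p-1}$. The series will start at a point $x_j\ge M_p$, where $M_p$ is
large and is chosen after $\Lambda_p$. Throughout the series
\[ |q(x)|\le C_pN_j^{-1/2}\le C_p\Lambda_p^{3/2}x^{-1/2}. \]
For $M_p$ large enough this gives $|q(x)|\le\min(1/p,\,h(x)x^{-1/2})$.

We must show that $X$ keeps satisfying the hypothesis of the proposition.
Equip $\C^2\setminus\{0\}$ with the metric whose line element is
$|d\psi|/|\psi|$. Let $H_j(J)$ be the H\"older constant of exponent $1/2$
of $\psi_j$ on an interval $J$ with respect to this metric. Call $\psi_j$
{\it regular} on $J$ if $H_j(J)\le\sqrt{N_j}$. We claim that in the $p$-th
series

$1^\circ$. If $\psi_j$ is regular on $I_{p+1}$, the step can be made.

$2^\circ$. For every interval $J\subset I_{p+2}$ we then have
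\[ \frac{H_{j+1}(J)}{\sqrt{N_{j+1}}}\le
\frac14\Bigl(\frac{H_j(J)}{\sqrt{N_j}}+1\Bigr). \]

To prove $1^\circ$, fix $k\in I_p$ and let $f=\psi_j/|\psi_j(k)|$. By
regularity, $|f(k')|\le\exp\sqrt{N_j|k'-k|}$ on $I_{p+1}$. By the Gronwall
inequality, $|f|\le e^{CN_j}$ in a fixed complex neighbourhood of $I_p$.
Lemma \ref{bern} of the Appendix gives
$|\psi_j^{(i)}(k)|\le CN_j^i|\psi_j(k)|$. Hence $\|P_j^{(i)}\|\le CN_j^i$
on $I_p$, and $\|X^{(i)}\|\le CN_j^i$, where the constants depend on $p$
and $i$ but not on $\Lambda$. Also $\|X\|\le1$. So $1^\circ$ holds if
$\Lambda_p$ is large.

To prove $2^\circ$, note that the transfer matrix of the appended block
is bounded by $2\Lambda^s$ on $I_{p+3}$, and by $\exp(C\Lambda^3N_j)$ in a
complex neighbourhood. Lemma \ref{bern} gives
$\|T'\|\le C\Lambda^{s+3}N_j$ on $I_{p+2}$, whence
$\|E'\|\le C\Lambda^{2s+3}N_j$ there. For $k,k'\in I_{p+2}$ and large
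$\Lambda$ we get
\[ \|E(k)-E(k')\|^2\le2\sup\|E\|\,\sup\|E'\|\,|k-k'|\le N_j|k-k'| . \]
In our metric, multiplication by a nonzero constant is an isometry, the
map $\one+E(k)$ is $2$-Lipschitz, and the distance between
$(\one+E(k))\psi$ and $(\one+E(k'))\psi$ is at most $2\|E(k)-E(k')\|$. The
H\"older constant of $(s\log\Lambda)\varphi$ is less than $\sqrt{N_j}$ if
$M_p$ is large. Thus \eqref{step} yields
$H_{j+1}(J)\le2H_j(J)+3\sqrt{N_j}$, which implies $2^\circ$.

By $1^\circ$ and $2^\circ$, if $\psi_j$ is regular on $I_{p+1}$ at the
start of the $p$-th series, we can make as many steps as we wish, and
from some step on $\psi_j$ is regular on $I_{p+2}$. To begin, put $q=0$ on
$[0,M_2]$, $x_0=M_2$, and take $N_0\ge x_0$ so large that $\psi_0$ is
regular on $I_3$.

By \eqref{step} and the choice of $s$, a step of the $p$-th series gives
\begin{align*}
|\psi_{j+1}(k)|&\ge2|\psi_j(k)| &&\text{if }\varphi(k)=-1,\\
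|\psi_{j+1}(k)|&\le(N_{j+1}/N_j)^{-d_{p+1}-1}|\psi_j(k)|
&&\text{if }\varphi(k)=1.
\end{align*}
We make steps with the first function $\varphi$ until $|\psi_j|\ge1$ on
$\Delta_p$. We then make steps with the second one until
$|\psi_j|\le N_j^{-d_{p+1}}$ on $I_{p-1}$, $\psi_j$ is regular on
$I_{p+2}$, and $x_j\ge M_{p+1}$. At this point the next series begins.
This defines $q$.

If $k\in\sqrt S$, then $k\in I_{p-2}\setminus U_p$ for all large $p$. So
the inequality $|\psi_j(k)|\le N_j^{-d_p}$ holds at the start of the
$p$-th series and persists through it. By \eqref{crit}, $k^2$ is an
eigenvalue. If $k\notin\sqrt S$, then $|\psi_j(k)|\ge1$ for infinitely
many $j$, and $k^2$ is not an eigenvalue. This proves \textit{iii}).

For the last assertion, choose $p$ so that $I_{p-1}$ contains the square
roots of all points of the interval. Start with the $p$-th series, use
only the second function $\varphi$, and never stop.
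\end{proof}

\bigskip

\S 2. The flips are the only parts of the above construction whose height
is much greater than $1/x$. They can be lowered if we give up a small set
of energies.

\begin{theorem}\label{ae}
There exists $q\in C^\infty[0,\infty)$ such that
\begin{itemize}
\item[\textit{i})] almost every positive number is an eigenvalue of $L$;
\item[\textit{ii})] $q(x)=O\bigl(x^{-1}\exp(\log^{4/5}x)\bigr)$ as
$x\to\infty$;
\item[\textit{iii})] $(L-z)^{-1}-(L_0-z)^{-1}\in\mathbf S^p$ for all $p>1$
and all $z$ outside the spectra of $L$ and $L_0$.
\end{itemize}
\end{theorem}

The bound in \textit{ii}) cannot be replaced by $C/x$. In that case
\eqref{system} gives $|\psi(x,k)|\ge c(k)x^{-C/k}$ for $x\ge1$, so there
are no eigenvalues $k^2$ with $k>2C$. We do not know the exact threshold
between these two bounds.

\begin{proof}
We first construct the new flips. For a large integer $p$ put
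\[ \ell=\ell_p=e^{p^4},\qquad \eps=p^{-4/3},\qquad m=p^3 . \]
Let $\mathsf T_m$ be the Chebyshev polynomial of degree $m$, and
\[ \Pi(w)=2\cos^{2m}(\eps/2)\,w^m\,
\mathsf T_m\Bigl(\frac{w+w^{-1}+1-\cos\eps}{1+\cos\eps}\Bigr)
=1+\sum_{j=1}^{2m}\pi_jw^j . \]
For $\eps\le|\theta|\le\pi$ we have
$|\Pi(e^{i\theta})|\le2\cos^{2m}(\eps/2)\le2\exp(-p^{1/3}/4)$. All zeros
of $\Pi$ lie on the unit circle, so $\sum|\pi_j|\le4^m$.

Join the $4m+1$ blocks given by lemma \ref{shear}, with $l=\ell$, for the
constant matrices
\[ S^-(\pi_{2m}),\ \dots,\ S^-(\pi_1),\ S^+(1),\ S^-(\pi_1),\ \dots,\
S^-(\pi_{2m}). \]
Let $w=e^{8ik\ell}$ and $y=(8m+2)\ell$. Since
$Z_{-x}S^-(g)Z_x=S^-(ge^{2ikx})$, the product of the main terms of their
transfer matrices is
\[ Z_y\,S^-(\Pi(w)-1)\,S^+(1)\,S^-(\Pi(\bar w)-1)\,Z_y
=Z_y\begin{pmatrix}\Pi(\bar w)&1\\ \Pi(w)\Pi(\bar w)-1&\Pi(w)\end{pmatrix}Z_y . \]
Any product of consecutive main terms has norm $O(16^m)$, and each error
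is $O(4^m\ell^{-1/2})$. So the total error is at most $\ell^{-1/3}$ for
large $p$. We have obtained a $C\exp(-p^{1/3}/4)$-flip on
$I\setminus\mathcal E_p$, where
\[ \mathcal E_p=\{k>0:\ |\arg e^{8ik\ell_p}|<p^{-4/3}\}. \]
Its length is $(16m+4)\ell$, its height is at most $c_Ip^4/\ell$, and its
growth on $I$ is at most $\ell^{c_I+1}$. By the Borel--Cantelli lemma,
almost every $k$ lies in only finitely many $\mathcal E_p$.

Now fix $I$ and $s\ge8$, and let $N=N_j$ be large in terms of them. We
make a step with $\Lambda=\log^5N$. Define $p$ by
$\ell_{p+1}\le N<\ell_{p+2}$. The flip just constructed satisfies the
hypothesis of proposition \ref{realize} with
$\Sigma=I\setminus\mathcal E_p$, because $\exp(-p^{1/3}/4)$ decays faster
than any power of $\log N$. Its height is at most
$N^{-1}\exp(C\log^{3/4}N)$, with an absolute constant $C$.

To choose $\varphi$, apply lemma \ref{cartan} of the Appendix to the
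entire function $k\psi_j(k)$. The hypothesis of that lemma follows from
the Gronwall inequality. We get a closed set $\Gamma_j\subset I$ with
$|I\setminus\Gamma_j|\le\log^{-2}N$, such that
$\|P_j^{(i)}\|\le C_ir^{-i}$ in the $r/2$-neighbourhood of $\Gamma_j$,
where $r=(2N\log^4N)^{-1}$. Take $\varphi$ supported in this
neighbourhood, equal to $1$ on $\Gamma_j$, and with
$|\varphi^{(i)}|\le C_ir^{-i}$. Then $X$ satisfies the hypothesis of the
proposition, and \eqref{step} gives
\begin{equation}\label{gain}
|\psi_{j+1}(k)|\le2\Lambda^{-s}|\psi_j(k)|\le
(N_{j+1}/N_j)^{-s/4}|\psi_j(k)|,\qquad k\in\Gamma_j\setminus\mathcal E_p .
\end{equation}

Finally we let $I$ and $s$ grow slowly. Choose increasing integers
$d_\nu\ge2c_{I_\nu}+3$, and put $s_\nu=8d_{\nu+1}$. Choose $M_\nu$, with
$M_{\nu+1}\ge M_\nu^4$, so large that the above applies to $I=I_\nu$,
$s=s_\nu$ whenever $N\ge M_\nu$, and gives a block of height at most $1$.
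Put $q=0$ on $[0,M_1]$ and $x_0=N_0=M_1$. Use $I_\nu$ and $s_\nu$ at the
steps with $M_\nu\le N_j<M_{\nu+1}$.

Since $N_j\ge2^j$, the series $\sum\log^{-2}N_j$ converges. Hence, for
almost every $k>0$, we have $k\in\Gamma_j\setminus\mathcal E_p$ at all
sufficiently late steps. Fix such a $k$, and let
$M_\nu\le N_j<M_{\nu+1}$ with $\nu$ large. The first of the numbers $N_i$
which is at least $M_{\nu-1}$ does not exceed $M_{\nu-1}^2\le N_j^{1/2}$.
Multiplying the inequalities \eqref{gain}, we obtain
\[ |\psi_j(k)|\le C(k)N_j^{-s_{\nu-1}/8}=C(k)N_j^{-d_\nu}. \]
This is \eqref{crit}, and \textit{i}) is proved. Assertion \textit{ii})
follows from the bound on the heights and $x_{j+1}\le N_j\log^{15}N_j$.
By \textit{ii}), $\sum_n(\int_n^{n+1}|q|^2)^{p/2}<\infty$ for all $p>1$.
For $1<p\le2$ this condition implies $q(L_0+1)^{-1}\in\mathbf S^p$ by the
Birman--Solomyak theorem \cite[Theorem 4.5]{STr}. This gives
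\textit{iii}).
\end{proof}

We return to the subspaces of definition \ref{subspaces}.

\begin{corollary}\label{overlap}
Let $L$ be the operator of theorem \ref{ae}, or that of theorem \ref{all}
\textit{iii}) with $S=(0,\infty)$. Then
\[ \{0\}\ne H_{ac}(L)=H_{ac}^w(L)\subset H_s(L),\qquad
H_{ac}(L)\perp H_{ac}(L^*). \]
\end{corollary}

\begin{proof}
The potential is not real, so $\im q\ne0$ on some interval. A reducing
subspace on which $L$ is selfadjoint reduces $\re L$, and its elements
vanish on that interval. It is trivial by the eigenfunction expansion for
$\re L$. Thus $L$ is completely nonselfadjoint, and
$H_{ac}\subset H_{ac}^w$ by \cite[Corollary 1]{R}.

Write $u_\lambda=u(\cdot,\sqrt\lambda)$. Let $\mathcal D$ be the set of
integrals $f=\int c(\lambda)u_\lambda\,d\lambda$, where $c$ is bounded and
vanishes outside a compact subset of $(0,\infty)$ on which
$\|u_\lambda\|_{L^2}$ is bounded. For such $f$,
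\[ (L-z)^{-1}f=\int\frac{c(\lambda)u_\lambda}{\lambda-z}\,d\lambda . \]
This function is of class $\mathbf H^2$ in both halfplanes, so
$\mathcal D\subset H_{ac}$. Its jump across $\R$ is
$2\pi ic(\lambda)u_\lambda$, so $\mathcal D\ne\{0\}$. Eigenvectors belong
to $H_s$, hence $\mathcal D\subset H_s$.

Let $f$ be weak smooth, and let $j_g\in L^2(\R)$ be the jump of
$\langle(L-z)^{-1}f,g\rangle$. The map $g\mapsto j_g$ is continuous by the
closed graph theorem. Also $j_g=0$ a.~e.\ on the negative half-line,
where the spectrum is discrete. We have $(L-z)^{-1}f=y_z+m(z)u_z$, where
$m$ is a scalar function and $y_z$ solves $-y''+(q-z)y=f$ with zero Cauchy
data at $0$. Both $y_z$ and $u_z$ are entire in $z$. Pairing with one
suitable compactly supported function shows that $m$ has boundary values
a.~e. Let $c$ be its jump. Then
$j_g(\lambda)=c(\lambda)\langle u_\lambda,g\rangle$ for a.~e.\ $\lambda>0$,
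first for compactly supported $g$, and by continuity for all $g$.

If $g\perp\mathcal D$, then $\langle u_\lambda,g\rangle=0$ a.~e., so
$j_g=0$. The Hardy classes of the two halfplanes intersect trivially,
whence $\langle(L-z)^{-1}f,g\rangle\equiv0$ and $\langle f,g\rangle=0$.
Thus $H_{ac}^w\subset\overline{\mathcal D}$, and both a.~c.\ subspaces
equal $\overline{\mathcal D}$. The last assertion follows because the
eigenfunctions of $L^*$ are $\bar u_\mu$, and $u_\lambda\perp\bar u_\mu$
for $\lambda\ne\mu$.
\end{proof}

\begin{remark}
The constructions use no properties of the initial data except that
$k\psi(x_0,k)$ is entire and does not vanish for $k>0$. They can therefore
be started from the regular radial solution in $\R^d$, with the term
$(d-1)(d-3)/4r^2$ subtracted from the potential for $r\ge1$. So in every
dimension there is a smooth radial potential $V$, of order
$|x|^{-\gamma}$ for all $\gamma<1/2$, such that every positive number is an
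eigenvalue of $-\Delta+V$. With ``almost every'' in place of ``every'', the
same holds for all $\gamma<1$.
\end{remark}

\bigskip

\S 3. It remains to show that the rate $x^{-1/2}$ in the last assertion
of theorem \ref{all} is exact.

\begin{theorem}\label{sharp}
Let $q$ be bounded and $\int_0^x|q|^2=o(\log x)$ as $x\to\infty$. Then the
positive eigenvalues of $L$ form a set of the first category. In
particular, they cannot fill an interval if $q=o(x^{-1/2})$.
\end{theorem}

The proof adapts Killip's local form \cite{K} of the Deift--Killip
argument \cite{DK} to complex potentials. The facts about determinants
used in it can be found in \cite[Chapters 5 and 9]{STr}.

\begin{proof}
Suppose the contrary. Then one of the closed sets
$\{k:\|u(\cdot,k)\|_{L^2}\le\nu\}$ contains a nondegenerate compact
interval $J\subset(0,\infty)$. The norms of $u'$ are bounded on $J$ as
well. Hence there are arbitrarily large $x$ such that
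\begin{equation}\label{small}
\int_J\bigl(|u(x,k)|^2+|u'(x,k)|^2\bigr)\,dk\le1/x .
\end{equation}
Fix such an $x$. Let $q_x$ be equal to $q$ on $[0,x]$ and to zero
elsewhere, and let $M=1+\|q_x\|_{L^2}^2$. The constants $C,c>0$ below do
not depend on $x$.

For $\im k>0$ let $D(k)=\det_2\bigl(1+q_x(L_0-k^2)^{-1}\bigr)$. By the
Jost--Pais formula,
\[ D(k)=e^{ikx}\bigl(u'(x,k)-iku(x,k)\bigr)
\exp\Bigl(\frac1{2ik}\int_0^xq(t)(1-e^{2ikt})\,dt\Bigr). \]
The square of the Hilbert--Schmidt norm of $q_x(L_0-k^2)^{-1}$ is at most
$M/(|k|^2\im k)$. Therefore
\begin{equation}\label{det}
\log|D(k)|\le\frac{M}{|k|^2\im k},
\end{equation}
and $y\log|D(iy)|\to0$ as $y\to\infty$. Let $y_0=|J|/4$. Write the Poisson
inequality in the halfplane $\im k>y_0$ at the point $iy$, multiply it by
$y$, and let $y\to\infty$. We get $\int_\R\log|D(t+iy_0)|\,dt\ge0$. In view
of \eqref{det}, this implies
\begin{equation}\label{lower}
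\int_\R\bigl|\log|D(t+iy_0)|\bigr|\,dt\le CM .
\end{equation}

On one of the intervals $J$ and $-J$ we have
$|\exp(\frac1{2ik}\int_0^xq)|\le1$. Call this interval $J'$. There,
\begin{equation}\label{real}
\log|D(k)|\le\log|u'(x,k)-iku(x,k)|+
C\Bigl|\int_0^xq(t)e^{2ikt}dt\Bigr| .
\end{equation}
By \eqref{lower}, there is a point $k_0=t+iy_0$, with $t$ in the middle
quarter of $J'$, such that $\log|D(k_0)|\ge-CM$. Consider the harmonic
measure at $k_0$ of the upper half-disk with diameter $J'$. On the
semicircle its density is at most $C\im k$. On $J'$ its density is at most
$C$, and its mass is at least $c$.

We integrate $\log|D|$ against this measure. By \eqref{det}, the
semicircle contributes at most $CM$. The second term in \eqref{real}
contributes at most $C\sqrt M$, by the Plancherel theorem. The first term
contributes at most $C-c\log x$, by \eqref{small}, the evenness of $u$ in
$k$, and the concavity of the logarithm. Since $\log|D|$ is subharmonic,
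$-CM\le CM-c\log x$. This contradicts $M=o(\log x)$.
\end{proof}

\section*{Appendix}

\begin{lemma}\label{bern}
Let $k\in\R$, $r>0$, $N\ge1$. Let $f$ be a vector or matrix function
analytic in the disk $|z-k|\le r$. Suppose that $\|f\|\le e^N$ in the
disk, and $\|f(z)\|\le\exp\sqrt{N|z-k|}$ at its real points. Then
$\|f^{(i)}(k)\|\le C(i,r)N^i$.
\end{lemma}

\begin{proof}
Let $\omega(z)$ be the harmonic measure of the semicircle in the upper
half-disk. By the maximum principle, in that half-disk
\[ \log\|f(z)\|\le\sqrt{2N}\,\re\sqrt{-i(z-k)}+N\omega(z). \]
We have $\omega(z)\le C|z-k|/r$, and the lower half-disk is treated in the
same way. Hence $\|f\|\le C(r)$ for $|z-k|\le r/2N$. Now apply the Cauchy
inequalities.
\end{proof}

\begin{lemma}\label{cartan}
Let $k_0$ be the midpoint of $I$. Let $f$ be an entire $\C^2$-valued
function with $f(k_0)\ne0$ and $|f(z)|\le e^{AN}|f(k_0)|$ for
$|z-k_0|\le4|I|$. Put $r=(2N\log^4N)^{-1}$. If $N\ge N_0(A,I)$, there is a
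closed set $\Gamma\subset I$ such that $|I\setminus\Gamma|\le\log^{-2}N$ and
\[ |f^{(i)}(k)|\le C_ir^{-i}|f(k)|\quad\text{whenever }
\dist(k,\Gamma)\le r/2 . \]
\end{lemma}

\begin{proof}
Choose an orthonormal basis in which the two coordinates of $f(k_0)$ have
equal moduli. By Jensen's formula, the coordinates $f_1,f_2$ have together
at most $CN$ zeros $z_\nu$ in the disk $|z-k_0|\le2|I|$. Let
$\Omega(z)=\sum_\nu|z-z_\nu|^{-1}$. Landau's lemma
\cite[\S 3.9, Lemma $\alpha$]{Ti} states that, for $|z-k_0|\le|I|$, the
logarithmic derivative $f_j'/f_j$ differs by $O(N)$ from the sum of
$(z-z_\nu)^{-1}$ over those $z_\nu$ which are zeros of $f_j$. So
$|f_j'/f_j|\le\Omega+CN$ there.

Put $\Gamma=\{k\in I:\Omega(k)\le N\log^4N\}$. The points of $I$ within
$N^{-2}$ of a zero form a set of measure $O(1/N)$. The integral of
$\Omega$ over the rest of $I$ is $O(N\log N)$. Hence
$|I\setminus\Gamma|=O(\log^{-3}N)$. In the disk of radius $r$ about a
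point of $\Gamma$ we have $\Omega\le1/r$, and so $|f_j'/f_j|\le2/r$. The
values of $|f|$ in this disk are thus comparable with an absolute
constant, and the Cauchy inequalities complete the proof.
\end{proof}

\end{document}
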